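# A short proof of the asymptotic (2+ε)-approximation for Graph Scheduling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rohwedder and Schnaars gave a polynomial-time algorithm for Graph Scheduling with cost at most $(2+\varepsilon)\,\mathrm{OPT}+O(1/\varepsilon)\sum_j\omega_j$. The technical core of their proof is an iterated rounding of a linear program with odd-set inequalities, analysed by uncrossing and a count of laminar families. We give a shorter proof of the same theorem in which a single Kempe-chain argument replaces this analysis.

## 1. Introduction

An instance of *Graph Scheduling* consists of a loopless multigraph $G=(V,E)$ with explicitly listed edges, jobs $J_1,\dots,J_B\subseteq E$, and rational weights $\omega_j\ge0$. Jobs may overlap. A schedule assigns each edge to one of the slots $1,2,\dots$ so that every slot holds a matching. A job completes with its last edge. The cost of a schedule is the weighted sum of the job completion times. Let $\mathrm{OPT}$ be the minimum cost, and put $W=\sum_j\omega_j$.

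### Previous results

No $(2-\varepsilon)$-approximation exists unless P = NP [13]. For bipartite graphs and disjoint jobs (Coflow Scheduling), Rohwedder and Schnaars [11] obtained the ratio $2+\varepsilon$ when $\mathrm{OPT}\gg W$. Cherniavskii et al. [3] later sharpened the bipartite rounding and obtained the ratio $58/21$ for all instances of Coflow Scheduling.

For general multigraphs, Rohwedder and Schnaars [12] proved the bound $(2+\varepsilon)\mathrm{OPT}+O(1/\varepsilon)W$. To my knowledge, theirs is the only previous proof. We prove their theorem in the following form.

**Theorem.** *Given an instance of Graph Scheduling and an integer $L\ge1$, one can find in deterministic polynomial time a schedule of cost at most*
$$\Big(2+\frac{50}{L}\Big)\mathrm{OPT}+(L+25)\,W .$$
*In particular, $L=\lceil 50/\varepsilon\rceil$ gives cost at most $(2+\varepsilon)\,\mathrm{OPT}+O(1/\varepsilon)\,W$.*

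### What is new

The contribution is the proof. As in [11, 12], we slow down a fractional schedule, assign edges to time blocks by iterated rounding, and edge-colour each block. There are three simplifications.

1. **Odd sets disappear from the analysis of extreme points.** In [12], the odd-set inequalities are modified during the rounding, the tight ones are uncrossed, and an induction bounds a laminar family containing both dropped and undropped vertices. We replace all of this by one observation, Lemma 2: if a point of the matching polytope has slack at every vertex, then it can be perturbed in two opposite directions on any cycle of its support. We never use Edmonds' inequality description of the polytope.

2. **The rounding involves no scheduling.** Lemma 3 concerns a single graph, with no blocks or deadlines. We implement the "dropping" of a vertex from [12] by detaching edges from it. The linear program therefore has the same form in every round.

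3. **No deadline theorem is imported.** The deadlines in [12] are obtained by adapting two earlier proofs. Here the required bound is derived directly, in Step 1 of Section 5.

Several ideas are borrowed. The recolouring in Lemma 1 is classical. It is the argument behind the colour orbits of Sanders and Steurer [14], and it resembles the usual proof of Gallai's lemma. Comparing the numbers of variables and constraints follows Beck and Fiala [1] and [11, 12]. Slowing down a fractional schedule is a standard technique, used for group completion times in [7, 9, 10].

## 2. Notation and cited results

For a multigraph $H$, let $P(H)$ be the convex hull of the incidence vectors of its matchings. This set is closed under decreasing coordinates towards zero. We write $x(A)=\sum_{e\in A}x_e$, $\delta(v)$ for the set of edges at $v$, and $\mathbf 1_e$ for the unit vector of an edge $e$. Two parallel edges count as a cycle. All edge-colourings are proper, and a vertex *misses* a colour if none of its edges has that colour.

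We use two general results, on linear programming and on edge-colouring. The proof in [12] needs both as well.

**Fact A** (Edmonds [4]; Grötschel, Lovász and Schrijver [5]). *Consider a linear program whose constraints are explicit rational inequalities and conditions of the form $y\in kP(H)$. If its feasible region is nonempty and bounded, then an optimal extreme point can be found in polynomial time.*

This follows from the weighted matching algorithm and the equivalence of optimization and separation.

**Fact B** (the Goldberg–Seymour theorem [2], in Jing's algorithmic form [8]). *Let $k$ be an integer. Suppose a loopless multigraph has maximum degree less than $k$, and every vertex set $U$ with $|U|\ge2$ spans at most $k\lfloor |U|/2\rfloor$ edges. Then its edges can be partitioned into $k$ matchings in polynomial time.*

Fact B is used once, after the rounding has finished. Section 6 discusses its role.

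## 3. Perturbing a fractional matching on a cycle

**Lemma 1.** *Suppose a multigraph is edge-coloured from a fixed palette so that every vertex misses some colour. Let $v_0,\dots,v_r$ be distinct vertices, with $r\ge1$, such that $v_0$ and $v_r$ miss a common colour. Then the multigraph can be recoloured from the same palette so that some consecutive pair $v_i,v_{i+1}$ misses a common colour.*

*Proof.* We use induction on $r$. Let $\alpha$ be missing at $v_0$ and $v_r$. If $v_1$ misses $\alpha$, we are done; this covers $r=1$.

Otherwise, let $\beta$ be missing at $v_1$. Swap $\alpha$ and $\beta$ on the maximal $\alpha/\beta$-alternating path that starts at $v_1$. Now $v_1$ misses $\alpha$, and every vertex still misses some colour. The missing colours have changed only at $v_1$ and at the other end of the path. So at least one of $v_0,v_r$ still misses $\alpha$. If $v_0$ does, we are done. If $v_r$ does, apply induction to $v_1,\dots,v_r$. ∎

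Given $x\in kP(H)$, call a vector $d$ *free* if both $x+\eta d$ and $x-\eta d$ lie in $kP(H)$ for some $\eta>0$. By convexity, the free vectors form a linear space.

**Lemma 2.** *Let $k$ be a positive integer, and let $x\in kP(H)$ be rational with $x(\delta(v))<k$ for every vertex $v$.*

*(a) If $x_f>0$ and $f$ has an end of degree one in $H$, then $\mathbf 1_f$ is free.*

*(b) Every cycle on which $x$ is positive supports a nonzero free vector.*

*Proof.* Since $x$ is rational, there is a positive integer $N$ such that $Nx$ is a sum of $Nk$ incidence vectors of matchings. Equivalently, the multigraph with $Nx_e$ copies of each edge $e$ has a colouring with $Nk$ colours. Every vertex misses a colour, because $Nx(\delta(v))<Nk$. Conversely, an $Nk$-colouring of the multigraph with multiplicities $Nx'$ shows that $x'\in kP(H)$.

(a) Let $f=uv$, where $v$ has degree one in $H$. Any colour missing at $u$ is also missing at $v$, so we can add a copy of $f$. We can also delete a copy.

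(b) Let $C$ be the cycle, and let $f\in C$. Delete one copy of $f$, so that its ends miss a common colour. Apply Lemma 1 to the vertices of the path $C-f$. After recolouring, we can add a copy of some edge $\sigma(f)\in C-f$. Thus
$$x+d_f\in kP(H),\qquad\text{where } d_f=\tfrac1N\big(\mathbf 1_{\sigma(f)}-\mathbf 1_f\big)\ne0 .$$

The map $\sigma:C\to C$ has no fixed point, so it has a cyclic orbit $f_1,\dots,f_q$ with $q\ge2$. The vectors $d_{f_1},\dots,d_{f_q}$ sum to zero. Averaging the points $x+d_{f_2},\dots,x+d_{f_q}$ therefore gives $x-d_{f_1}/(q-1)\in kP(H)$. Hence $d_{f_1}$ is free. ∎

## 4. Rounding

**Lemma 3.** *Let the edges of a loopless multigraph $H$ be partitioned into classes, and let $L$ be a positive integer. Suppose some $x\in LP(H)$ satisfies $x(A)=1$ for every class $A$. Then, in polynomial time, one can select one edge from each class and partition the selected edges into $L+25$ matchings.*

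*Proof.* Call the vertices of $H$ *original*. To *detach* an edge from a vertex $v$ is to replace its end $v$ by a new vertex of degree one. For a multigraph $H'$ obtained from $H$ by detachments, consider the system
$$x\in(L+1)P(H'),\qquad x(\delta_{H'}(v))\le L\ \text{ for all } v,\qquad x(A)=1\ \text{ for all classes } A. \tag{1}$$

All coordinates of a solution lie in $[0,1]$. By hypothesis, (1) is feasible for $H'=H$. A detachment preserves every solution: matchings remain matchings, the loads of existing vertices do not increase, and the new vertex has load at most $1\le L$.

**Algorithm.** Start with $H'=H$ and no frozen coordinates. Repeat the following steps.

1. Use Fact A to find an extreme point $x$ of the solutions of (1) that keep all frozen coordinates at their values.
2. Freeze every coordinate that equals $0$ or $1$. Let $F$ be the set of unfrozen edges, and stop if $F=\emptyset$.
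3. Choose an original vertex that meets at least one and at most eight edges of $F$ in $H'$. Detach these edges from it.

**Step 3 is always possible.** Suppose not. Let $n$ be the number of original vertices meeting $F$. Each meets at least nine edges of $F$, so $n\le\frac29|F|$.

Apply Lemma 2 to $H'$ and $x$, with $k=L+1$. Let $I$ be a maximal subset of $F$ that supports no nonzero free vector. By the lemma, $I$ contains no edge at a new vertex and no cycle. So $I$ is a forest on our $n$ original vertices, and $|I|\le n$.

By maximality, for each $f\in F\setminus I$ there is a free vector that is supported on $I\cup\{f\}$ and is nonzero at $f$. These vectors are linearly independent. Hence the free vectors supported on $F$ form a space of dimension at least $|F|-n$.

Within this space, impose $d(\delta_{H'}(v))=0$ for the $n$ original vertices meeting $F$, and $d(A)=0$ for the classes $A$ meeting $F$. Each such class contains at least two edges of $F$, because $x(A)$ is an integer. The remaining dimension is therefore at least
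$$|F|-n-n-\tfrac12|F|\ \ge\ \tfrac1{18}|F|\ >\ 0 .$$

Take a nonzero $d$ in the remaining space. For small $\eta>0$, both points $x\pm\eta d$ satisfy (1) and keep the frozen coordinates. (The load of a new vertex is a single coordinate, so it remains at most $1$.) This contradicts the choice of $x$ as an extreme point.

**Output.** A vertex chosen in Step 3 never meets an unfrozen edge again. So each original vertex is chosen at most once, and the algorithm stops within $|V(H)|+1$ rounds. The final set $S=\{e:x_e=1\}$ contains exactly one edge from each class.

Now undo the detachments. Each original vertex regains at most eight edges, so $S$ has maximum degree at most $L+8$ in $H$.

Let $U\subseteq V(H)$ with $|U|\ge2$. A matching has at most $\lfloor|U|/2\rfloor$ edges inside $U$. Since $x\in(L+1)P(H')$, at most $(L+1)\lfloor|U|/2\rfloor$ edges of $S$ lay inside $U$ in $H'$. Undoing the detachments adds at most $8|U|\le24\lfloor|U|/2\rfloor$ more. So Fact B applies to $S$ with $k=L+25$. ∎

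## 5. Proof of the theorem

We may assume that all jobs are nonempty and that $W>0$. Let $m=|E|$. Deleting empty slots does not increase the cost, so some optimal schedule uses only the slots $1,\dots,m$.

### Step 1: choose a fractional schedule and a speed

Use Fact A to solve
$$
\begin{aligned}
\text{minimize}\quad&\sum_j\omega_j\sum_{t=1}^m z_{j,t}\\
\text{subject to}\quad&y_1,\dots,y_m\in P(G),\\
&\sum_{t=1}^m y_t(e)=1&&(e\in E),\\
&1-\sum_{s<t}y_s(e)\le z_{j,t}\le1&&(1\le j\le B,\ e\in J_j,\ 1\le t\le m).
\end{aligned}
$$
An optimal schedule gives a feasible solution, in which $z_{j,t}$ indicates that job $j$ completes in slot $t$ or later. So the value of the program is at most $\mathrm{OPT}$.

For $\theta\in(0,1]$, define
$$t_e(\theta)=\min\Big\{t:\sum_{s\le t}y_s(e)\ge\theta\Big\},\qquad c_j(\theta)=\max_{e\in J_j}t_e(\theta),\qquad g(\theta)=\sum_j\omega_jc_j(\theta).$$

If $c_j(\theta)\ge t$, then $\sum_{s<t}y_s(e)<\theta$ for some $e\in J_j$, and so $\theta>1-z_{j,t}$. Thus the set of $\theta$ with $c_j(\theta)\ge t$ has measure at most $z_{j,t}$. Summing over $t$ and $j$ gives
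$$\int_0^1g(\theta)\,d\theta\ \le\ \sum_j\omega_j\sum_tz_{j,t}\ \le\ \mathrm{OPT}\ =\ \int_0^12\theta\cdot\mathrm{OPT}\,d\theta .$$
Hence some $\theta\in(0,1]$ satisfies
$$g(\theta)/\theta\le2\,\mathrm{OPT}. \tag{2}$$

The function $g$ is a left-continuous step function whose steps end at the positive partial sums $\sum_{s\le t}y_s(e)$. So $g(\theta)/\theta$ is minimized at one of these at most $m^2$ values. Try them all and fix a minimizer $\theta$, which satisfies (2). From now on, write $t_e=t_e(\theta)$.

Since $g(\theta)\ge W$ and $\mathrm{OPT}\le mW$, inequality (2) also gives $\theta\ge1/(2m)$.

### Step 2: round

Take vertex-disjoint copies $G_1,G_2,\dots$ of $G$. Keep the copy of $e$ in $G_b$ exactly when
$$(b-1)L<t_e/\theta. \tag{3}$$
Since $t_e/\theta\le2m^2$, at most $2m^2$ copies of $G$ keep any edge. Let $H$ be the union of these copies. For each $e\in E$, the kept copies of $e$ form one class.

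We check the hypothesis of Lemma 3. In continuous time, process each edge $e$ at rate $y_t(e)$ during the interval $\big((t-1)/\theta,\ t/\theta\big]$. Stop processing $e$ once it has received one unit, which happens by time $t_e/\theta$. Let $x_b(e)$ be the amount that $e$ receives during $\big((b-1)L,\ bL\big]$.

Then $\sum_bx_b(e)=1$, and $x_b(e)>0$ implies (3). At every moment the vector of rates lies in $P(G)$, so $x_b\in LP(G)$. The matching polytope of a disjoint union is the product of the matching polytopes of its parts. Therefore $(x_b)_b$ is a point of $LP(H)$ with weight $1$ on every class.

Lemma 3 now selects one copy of every edge and partitions the selected copies into matchings $M_1,\dots,M_{L+25}$. If the selected copy of $e$ lies in $G_b$ and in $M_i$, schedule $e$ in slot $(b-1)(L+25)+i$. Every slot then holds a matching of $G$. By (3), the slot of $e$ is at most
$$b(L+25)\ \le\ \Big(1+\frac{25}L\Big)\frac{t_e}\theta+L+25 .$$

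Take the maximum over each job, sum with the weights, and apply (2). The cost is at most
$$\Big(1+\frac{25}L\Big)\frac{g(\theta)}\theta+(L+25)W\ \le\ \Big(2+\frac{50}L\Big)\mathrm{OPT}+(L+25)W .$$
Every step is deterministic and takes polynomial time. The possibly large multigraph in Lemma 2 occurs only in the analysis. ∎

## 6. Remarks

**The colouring theorem.** This proof does not remove the dependence of [12] on Fact B. The existence statement is published in [2], while the algorithm [8] is, to my knowledge, still a preprint.

Fact B only serves to make the additive term linear in $1/\varepsilon$. As noted in [12], older colouring algorithms suffice for the asymptotic ratio. For example, Scheide's algorithm [15] uses $k+O(\sqrt k)$ colours under the same hypotheses. Using it in the last line of Lemma 3, with $L=\Theta(1/\varepsilon^2)$, gives cost at most $(2+\varepsilon)\mathrm{OPT}+O(1/\varepsilon^2)W$.

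If $G$ is simple or bipartite, then so is $H$. In those cases the degree bound $L+8$ and the theorem of Vizing or Kőnig (see [6]) give the full result without Fact B.

**Constants.** The overhead of $25$ slots per block was chosen to keep the proof short. The overhead in [12] is $14$. This changes only the constant in $O(1/\varepsilon)$. We do not rederive the numerical ratios $3.93$ and $2.617$, which [12] obtains by combining its explicit bound with other algorithms.
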